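\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{Remarks}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\T{\mathbb T}
\def\eps{\varepsilon}\def\dd{\mathrm d}\def\ii{\mathrm i}\def\ee{\mathrm e}
\def\one{\mathds 1}\def\cL{\mathcal L}\def\cM{\mathcal M}\def\Lp{\mathsf L}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Op}{Op}\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Entanglement entropy and the topology of the Fermi surface]{Entanglement entropy of lattice fermions in a weak magnetic field and the topology of the Fermi surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

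\begin{abstract}
We determine the leading growth of the ground-state entanglement entropy of non-interacting fermions on $\Z^3$ with an arbitrary finite-range dispersion relation in a constant magnetic field of small strength $b$. For a Lipschitz region $L\Lambda$ the entropy is a sum of two logarithmically enhanced area laws, with an error that is small in the mean over the Fermi energy. The first term is Widom's, cut off at the cyclotron radius $1/b$. The second is of the order $L^2\ln(bL)$, and its coefficient is the flux through $\partial\Lambda$ of the velocity averaged along cyclotron orbits. The formula holds for almost every and for every rational field direction, for $L\le\exp(b^{-\kappa})$ with any $\kappa<1$, and for all $L$ if the flux is rational with a denominator of at most this size. The Fermi surface may have any genus and may carry open orbits. For almost every direction, the second coefficient is quantized on boundary pieces parallel to the field. For the von Neumann entropy it equals $N|\ell\cdot n|/12$, where $n$ is the normal and $N\in2\mathbb N_0$ and $\ell\in\Z^3$ are the topological invariants of Novikov's problem.
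\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The entanglement entropy (EE) of a metallic ground state records the shape of its Fermi surface. For the free Fermi gas in $\R^d$ and a scaled region $L\Lambda$ it grows like $L^{d-1}\ln L$, with a coefficient given by Widom's formula. This enhanced area law was predicted in \cite{GK} and proved in \cite{LSS1} on the basis of \cite{Sob}. It has since been extended to periodic potentials on the line \cite{PfS}, to compactly supported potentials \cite{MS} and to semiclassical Schr\"odinger operators \cite{MZ}. For ergodic potentials see the survey \cite{PaS}. Here we ask what a magnetic field does to this law when the Fermi surface is arbitrary.

The rigorous results with a magnetic field that we know of concern the Landau Hamiltonian and its close relatives. In two dimensions the logarithm disappears \cite{CE,LSS2,PS3}, and the crossover as the field tends to zero was studied in \cite{PS2}. In three dimensions, Pfeiffer and Spitzer \cite{PS1} proved that the logarithm survives. Their coefficient is proportional to $\int_{\partial\Lambda}|n\cdot e|$, where $n$ is the normal and $e$ is the direction of the field. Thus boundary pieces parallel to the field do not contribute. They also observed that Widom's coefficient is not recovered as the field tends to zero.

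Their proof separates variables, which is possible for the dispersion relation $|k|^2$. In a crystal there is in general no such separation, and the motion of the particles is qualitatively different. The quasi-momentum moves along a plane section of the periodic Fermi surface, and such a section may be unbounded. To describe these \emph{open orbits} is Novikov's problem \cite{Nov}. By the work of Zorich \cite{Zor1} and Dynnikov \cite{Dyn} they are typically carried by an even number $N$ of two-dimensional tori in the Brillouin zone, with homology classes $\pm\ell\in\Z^3$. Novikov and Maltsev \cite{NM} argued within semiclassical transport theory that $\ell$ is visible in the conductivity.

We show that these invariants govern the entanglement of the quantum ground state. Our main result is Theorem \ref{thm:entropy}. For the von Neumann entropy and a field of small strength $b$ it reads
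\begin{equation}\label{intro}
\mathrm S_1(L\Lambda)=\frac{L^2}{12}\Big[W_v\ln\min\{L,1/b\}+W_{\bar v}\ln_+(bL)\Big]+o(L^2\ln L).
\end{equation}
Here $W_v$ is Widom's coefficient, written as the unsigned flux of the Fermi velocity $v$ through $\partial\Lambda$. In $W_{\bar v}$ the velocity is replaced by its time average $\bar v$ along the cyclotron orbit. This explains the observation in \cite{PS1}: the two coefficients belong to different ranges of length scales. In Theorem \ref{thm:top} we compute $W_{\bar v}$. Closed orbits give a term of the form found in \cite{PS1}. Open orbits give a new term, which on boundary pieces parallel to the field equals $N|\ell\cdot n|$ per unit area and depends on nothing else.

The idea behind \eqref{intro} is that each length scale $r\in(1,L)$ contributes the flux of the velocity averaged over the time $r$. It refines the picture of a Fermi surface as a family of one-dimensional channels \cite{Sw}. As in \cite{LSS1,PS1}, we first treat polynomial test functions (Theorem \ref{thm:poly}). The difficulty is that $r$ may be much larger than the Ehrenfest time, so that Egorov's theorem is of no use. We construct instead approximate constants of motion, with almost exponentially small errors, and show that there are enough of them to determine the averaged velocity. The passage to the entropy in Section \ref{sec:entropy} rests on a Schatten--von Neumann bound that is uniform in the field (Section \ref{sec:schatten}). The coefficient is evaluated in Section \ref{sec:top}. The geometry of the orbits is the subject of Appendix \ref{app:geo}, and rational fluxes are treated in Appendix \ref{app:rat}.

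There are two restrictions. First, \eqref{intro} holds in $\Lp^1$ with respect to the Fermi energy; uniform convergence is false in general. Second, lengths beyond $\exp(b^{-\kappa})$, $\kappa<1$, are covered only for rational fluxes with controlled denominators. For other fields we make no claim at such lengths.

Throughout, $c$ and $C$ are positive constants that do not depend on $L$, on the field or on the Fermi energy, and $\ln_+=\max\{\ln,0\}$. We often suppress the index of a sequence.

\section{Setup}

Let $\T^3=\R^3/2\pi\Z^3$ carry the normalized Haar measure, and write $a(k)=\sum_{z\in\Z^3}\hat a(z)\ee^{-\ii k\cdot z}$. We fix a real, non-constant trigonometric polynomial $\eps$, the dispersion relation, and put $v=\nabla\eps$. For a field $B\in\R^3$ with $b=|B|$ define the matrices
\[
\Op_B(a)(x,y)=\hat a(x-y)\,\ee^{-\frac\ii2B\cdot(x\times y)},\qquad x,y\in\Z^3 .
\]
The one-particle Hamiltonian on $\ell^2(\Z^3)$ is the Harper--Hofstadter operator $H=\Op_B(\eps)$. The ground state at Fermi energy $\mu$ is described by $P_\mu=\one(H\le\mu)$. For bounded $\Omega\subset\R^3$ let $P_\mu(\Omega)=\one_\Omega P_\mu\one_\Omega$. The R\'enyi EE of index $\gamma>0$ is
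\[
\mathrm S_\gamma(\Omega)=\tr h_\gamma(P_\mu(\Omega)),\qquad h_\gamma(t)=\tfrac1{1-\gamma}\ln\big(t^\gamma+(1-t)^\gamma\big),
\]
with $h_1(t)=-t\ln t-(1-t)\ln(1-t)$. For $f$ vanishing at $0$ and $1$ we set
\[
\mathsf I(f)=\frac1{4\pi^2}\int_0^1\frac{f(t)}{t(1-t)}\,\dd t .
\]
Then $\mathsf I(h_\gamma)=(1+\gamma)/(24\gamma)$, see \cite{LSS1}. We fix a \emph{Lipschitz region} $\Lambda\subset\R^3$. By this we mean a bounded open set which near each boundary point is, after a rotation, the set below a Lipschitz graph. Its outward normal is $n(x)$.

All but finitely many $\mu$ are regular values of $\eps$. On the Fermi surface $\Sigma_\mu=\eps^{-1}(\mu)$ we use the measure $\dd\sigma_\mu=(2\pi)^{-2}|v|^{-1}\dd\mathcal H^2$, so that the Haar measure is $\dd\sigma_\mu\,\dd\mu/(2\pi)$. For a unit vector $e$, the \emph{cyclotron flow}
\begin{equation}\label{flow}
\dot k=v(k)\times e
\end{equation}
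preserves $\Sigma_\mu$ and $\sigma_\mu$. Its lift to $\R^3$ also preserves $e\cdot k$. By Birkhoff's theorem, the time average $\bar v$ of $v$ along \eqref{flow} exists almost everywhere. For $u\in\{v,\bar v\}$ we define
\[
w_u(\mu,n)=\int_{\Sigma_\mu}|u\cdot n|\,\dd\sigma_\mu,\qquad
W_u(\mu)=\int_{\partial\Lambda}w_u(\mu,n(x))\,\dd\mathcal H^2(x).
\]
Note that $\int\bar v\,\dd\sigma_\mu=\int v\,\dd\sigma_\mu=0$ by the divergence theorem.

\begin{defin}
A pair $(\mu,e)$ is \emph{generic} if $\mu$ is a regular value, the stationary points of \eqref{flow} on $\Sigma_\mu$ are non-degenerate, and no plane perpendicular to $e$ contains two stationary points of the lift of $\Sigma_\mu$ to $\R^3$. The direction $e$ is \emph{typical} if its components are rationally independent and $(\mu,e)$ is generic for almost every $\mu$. It is \emph{rational} if it is a multiple of an integer vector.
\end{defin}

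Almost every direction is typical, see Lemma \ref{lem:typical}.

\begin{defin}\label{def:adm}
Let $B_i\ne0$, $b_i=|B_i|\to0$, $e_i=B_i/b_i$ and $L_i\to\infty$. The sequence $(B_i,L_i)$ is \emph{admissible} with direction $e$ if the following hold.
\begin{enumerate}
\item[(a)] Either $e$ is typical and $e_i\to e$, or $e$ is rational and $e_i=e$.
\item[(b)] There is $\kappa\in(0,1)$ such that for every $i$, either $L_i\le\exp(b_i^{-\kappa})$, or
\begin{equation}\label{comm}
B_i\in\tfrac{2\pi}{q_i}\Z^3\quad\text{for an integer }1\le q_i\le\exp(b_i^{-\kappa}).
\end{equation}
\end{enumerate}
\end{defin}

The following theorem is proved in the next section.

\begin{thm}\label{thm:poly}
Let $f$ be a polynomial with $f(0)=f(1)=0$. Along every admissible sequence,
\begin{equation}\label{main}
\tr f(P_\mu(L\Lambda))=\mathsf I(f)\,L^2\Big[W_v(\mu)\ln\min\{L,1/b\}+W_{\bar v}(\mu)\ln_+(bL)\Big]+\mathcal R(\mu),
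\end{equation}
where $\int_\R|\mathcal R(\mu)|\,\dd\mu=o(L^2\ln L)$.
\end{thm}

\begin{remarks}
(i) In particular, $\mathcal R=o(L^2\ln L)$ uniformly outside a set of Fermi energies whose measure tends to zero.

(ii) By Jensen's inequality, $W_{\bar v}\le W_v$. To leading order, a weak field can only lower the entropy.

(iii) An exceptional set of energies cannot be avoided. Take $\eps=\cos k_1+\lambda\cos k_2$ with $0<\lambda<1$, and $B=(0,0,2\pi/q)$ with $q$ odd. Then $W_{\bar v}>0$ for $|\mu|<1-\lambda$. But the spectrum consists of $q$ disjoint bands \cite{vM} of width $O(1/q)$, and for $\mu$ in a gap the trace is $O(L^2)$ as $L\to\infty$.
\end{remarks}

\section{Proof of Theorem \ref{thm:poly}}

After some preparation, the proof has three steps. We identify the time-averaged quantum velocity. We then show that it determines the overlap of Fermi projections that are slightly shifted in momentum. Finally we write the trace as an integral of such overlaps over all length scales.

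\subsection{The trace per unit volume}

We use the noncommutative Brillouin zone, see \cite{BES}. Let $\cM_B$ be the von Neumann algebra of operators that commute with the magnetic translations $\psi(x)\mapsto\ee^{-\frac\ii2B\cdot(x\times z)}\psi(x-z)$, $z\in\Z^3$. Its elements are the bounded operators of the form $A=\Op_B(a)$ with $a\in\Lp^2(\T^3)$. It carries the tracial state $\tau(A)=A(0,0)$, and $\|A\|_\tau:=\tau(A^*A)^{1/2}=\|a\|_{\Lp^2}$. We identify $A$ with its symbol $a$. In this way $\cM_B$ acts by left and right multiplication on the fixed space $\Lp^2=\Lp^2(\T^3)$. Note that $\|\Op_B(a)\|\le\sum|\hat a(z)|$.

The symbol of a product is denoted by $\star$. If $p$ is a trigonometric polynomial, then
\begin{equation}\label{star}
(p\star a)(k)=\sum_z\hat p(z)\ee^{-\ii k\cdot z}a(k+\tfrac12B\times z),\qquad
(a\star p)(k)=\sum_z\hat p(z)\ee^{-\ii k\cdot z}a(k-\tfrac12B\times z).
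\end{equation}
The commutator with $H$ is the self-adjoint operator $\cL a=\eps\star a-a\star\eps$ on $\Lp^2$. It is a difference operator whose steps have length $O(b)$ and are \emph{perpendicular to $B$}. For smooth $a$,
\begin{equation}\label{poisson}
\ii\cL a=(v\times B)\cdot\nabla a+O(b^2).
\end{equation}
With $X$ the position operator and $\xi\in\R^3$, the operator $A^\xi=\ee^{-\ii\xi\cdot X}A\ee^{\ii\xi\cdot X}$ has the symbol $a(\cdot+\xi)$.

If $B_i\to0$, we write $A_i\rightsquigarrow g$ when $A_i\in\cM_{B_i}$, $\sup_i\|A_i\|<\infty$, and the symbols of $A_i$ converge to $g$ in $\Lp^2$. For example, $H\rightsquigarrow\eps$.

\begin{lemma}\label{lem:calc}
If $A_i\rightsquigarrow g$ and $A_i'\rightsquigarrow g'$, then $A_iA_i'\rightsquigarrow gg'$. If the $A_i$ are self-adjoint and $F$ is a bounded Borel function that is continuous at $g(k)$ for almost every $k$, then $F(A_i)\rightsquigarrow F(g)$.
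\end{lemma}

\begin{proof}
For a trigonometric polynomial $p$, \eqref{star} gives $\Op(p)A_i'\rightsquigarrow pg'$. Also $\limsup\|(A_i-\Op(p))A_i'\|_\tau\le C\|g-p\|_{\Lp^2}$. Letting $p\to g$ proves the first claim. Taking powers shows that $g$ is bounded. The second claim follows for polynomials, then for continuous $F$, and in general by enclosing $F$ between two continuous functions.
\end{proof}

The identity in the next lemma is Connes' joint distribution trick \cite{Con}.

\begin{lemma}\label{lem:connes}
Let $A,A'\in\cM_B$ be self-adjoint and let $\mathcal DY=AY-YA'$. For every $Y\in\Lp^2$,
\[
\int_\R\|\one(A\le\mu)-\one(A'\le\mu)\|_\tau^2\,\dd\mu=\langle1,|\mathcal D|1\rangle\le\|\mathcal D(1-Y)\|_\tau+\|A-A'\|_\tau\|Y\|_\tau .
\]
\end{lemma}

\begin{proof}
Let $\nu$ be the joint spectral measure, in the vector $1$, of left multiplication by $A$ and right multiplication by $A'$. The integrand equals $\int|1(x\le\mu)-1(y\le\mu)|\,\dd\nu(x,y)$, whose integral over $\mu$ is $\int|x-y|\,\dd\nu$. For the inequality write $\langle1,|\mathcal D|1\rangle=\langle1,|\mathcal D|(1-Y)\rangle+\langle|\mathcal D|1,Y\rangle$.
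\end{proof}

With $Y=0$ we obtain, for all $B$,
\begin{equation}\label{shift}
\int_\R\|P_\mu^\xi-P_\mu^{\xi'}\|_\tau^2\,\dd\mu\le C|\xi-\xi'| .
\end{equation}

\subsection{The averaged velocity}

We think of $\one(|\cL|\le\omega)v$ as the quantum velocity averaged over the time $1/\omega$.

\begin{prop}\label{prop:dyn}
Let $B_i\to0$ satisfy condition (a) of Definition \ref{def:adm}, and let $\omega_i>0$.
\begin{enumerate}
\item[(i)] If $\omega/b\to\infty$, then $\one(|\cL|\le\omega)v\to v$ in $\Lp^2$.
\item[(ii)] Let $\omega/b\to0$ and $\kappa\in(0,1)$. If for every $i$ either $\omega_i\ge\exp(-b_i^{-\kappa})$ or \eqref{comm} holds, then $\one(|\cL|\le\omega)v\to\bar v$ in $\Lp^2$.
\end{enumerate}
\end{prop}

Let $J$ be an open interval. We call a Borel set $D\subset\T^3$ \emph{$e$-flat over $J$} if $e\times\nabla1_D=0$ on $\eps^{-1}(J)$ in the sense of distributions. A function $1_D1_I(\eps)$ is called \emph{elementary} if $I$ is a compact subinterval of some $J$, and $1_D$ is the $\Lp^2$-limit of indicator functions of sets $D_i$ that are $e_i$-flat over $J$. Elementary functions are invariant under \eqref{flow}. The next lemma shows that they are conserved by the quantum dynamics for very long times. Its proof is an optimal truncation argument of Nekhoroshev type.

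\begin{lemma}\label{lem:tunnel}
If $g$ is elementary and $\kappa\in(0,1)$, then $\one\big(|\cL|>\exp(-b^{-\kappa})\big)g\to0$ in $\Lp^2$.
\end{lemma}

\begin{proof}
Fix $\lambda\in(\kappa,1)$ and put $|a|_\rho=\sum_z|\hat a(z)|\exp(\rho|z|^\lambda)$ for $0\le\rho\le1$. These norms are submultiplicative. They are finite on Gevrey functions of a fixed order in $(1,1/\lambda)$, and we take all cutoffs in this class.

Choose open intervals with $I\subset J_1\Subset J_2\Subset J_3\Subset J$, and a closed disc $\mathbb D\subset\mathbb C$ with $I$ in its interior and $\mathbb D\cap\R\subset J_1$. Let $\psi=0$ on $J_1$ and $\psi=1$ outside $J_2$. The functions $y_E=\psi(\eps)/(\eps-E)$ depend holomorphically on $E$ near $\mathbb D$, and $|y_E|_1\le C$.

Let $\phi$ be a probability density supported in a small ball around $0$, and let $g_i=1_{D_i}*\phi$. Then $|g_i|_1\le|\phi|_1$. On a fixed neighbourhood of $\eps^{-1}(\overline{J_3})$, the function $g_i$ is locally constant in the directions perpendicular to $B_i$. By \eqref{star}, $a_0=\cL g_i$ therefore vanishes on $\eps^{-1}(J_3)$ for large $i$. Also $|a_0|_1\le C$. Define recursively
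\[
c_j=a_jy_E,\qquad a_{j+1}=c_j\eps-c_j\star\eps,\qquad 0\le j<K=\lfloor c\,b^{-\lambda}\rfloor .
\]
Each step enlarges the support by at most $Cb$, and $bK\to0$. Hence all $a_j$ vanish on $\eps^{-1}(J_2)$, so that
\begin{equation}\label{rec}
a_j=c_j(\eps-E)=c_j\star(\eps-E)+a_{j+1}.
\end{equation}
We have $\hat a_{j+1}(x)=\sum_{z+y=x}\hat c_j(z)\hat\eps(y)(1-\ee^{-\frac\ii2B\cdot(z\times y)})$. For $1/K\le\rho\le1$ this gives
\[
|a_{j+1}|_{\rho-1/K}\le Cb\sup_z\big(|z|\ee^{-|z|^\lambda/K}\big)|a_j|_\rho\le CbK^{1/\lambda}|a_j|_\rho\le\tfrac12|a_j|_\rho,
\]
provided that $c$ is small. Thus $\|\Op(a_K)\|\le|a_K|_0\le C2^{-K}$ for all $E\in\mathbb D$.

Summing \eqref{rec} yields $\Op(a_0)=Q(E)(H-E)+\Op(a_K)$ with $Q$ holomorphic. Multiply on the right by $(H-E)^{-1}1_I(H)$ and integrate over $\partial\mathbb D$. The term with $Q$ drops out, and we find $\|\Op(a_0)1_I(H)\|\le C2^{-K}$.

So $A_i=\Op(g_i)1_I(H)$ satisfies $\|\cL A_i\|_\tau\le C2^{-K}=o(\exp(-b^{-\kappa}))$. By Lemma \ref{lem:calc}, $A_i\rightsquigarrow(1_D*\phi)1_I(\eps)$. This proves the claim for $(1_D*\phi)1_I(\eps)$ in place of $g$. It remains to shrink the support of $\phi$.
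\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dyn}]
Part (i) follows from $\|\cL v\|_{\Lp^2}\le Cb$.

For (ii) fix $\kappa'\in(\kappa,1)$ and put $\omega'=\exp(-b^{-\kappa'})$. If $\omega_i<\omega_i'$ and $b_i<1$, then \eqref{comm} holds. Lemma \ref{lem:rat} then gives $\|\one(\omega<|\cL|\le\omega')v\|^2\le Cq^9\omega'\to0$. So we may assume that $\omega\ge\omega'$.

By Lemma \ref{lem:dense}, the components of $\bar v$ lie in the closed span of the elementary functions. Lemma \ref{lem:tunnel} therefore gives $\one(|\cL|\le\omega)\bar v\to\bar v$. By the mean ergodic theorem, each component of $v-\bar v$ is an $\Lp^2$-limit of functions $(v\times e)\cdot\nabla a$ with smooth $a$. For these, \eqref{poisson} and $e_i\to e$ give
\[
\|\one(|\cL|\le\omega)\,(v\times e)\cdot\nabla a\|\le(\omega/b)\|a\|+o(1)\to0 .\qedhere
\]
\end{proof}

\subsection{Overlaps of shifted Fermi projections}

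We now consider sequences such that, with $u=v$ or $u=\bar v$,
\begin{equation}\label{H}
B_i\to0,\qquad r_i\to\infty,\qquad\one(|r\cL|\le s)v\to u\ \text{ in $\Lp^2$ for every }s>0 .
\end{equation}
The case $B_i=0$, $u=v$ is allowed. Fix a unit vector $n$ and real numbers $p_0=0,p_1,\dots,p_m$. Put $\Pi_j=P_\mu^{p_jn/r}$ and
\[
\mathcal C_\mu(p_1,\dots,p_m)=r\big[\tau(\Pi_0)-\tau(\Pi_0\Pi_1\cdots\Pi_m)\big].
\]

\begin{prop}\label{prop:overlap}
For all $B$ and $r>0$ we have $\int|\mathcal C_\mu|\,\dd\mu\le C_m\max_j|p_j|$. Under \eqref{H},
\[
\mathcal C_\mu\to\frac1{4\pi}\Big(\max_{0\le j\le m}p_j-\min_{0\le j\le m}p_j\Big)\,w_u(\mu,n)\quad\text{in }\Lp^1(\dd\mu).
\]
\end{prop}

\begin{proof}
Telescoping and using that the $\Pi_j$ are projections, we get
\begin{equation}\label{tele}
\mathcal C_\mu=r\sum_{j=1}^m\tau\big(\Pi_0\cdots\Pi_{j-2}(\Pi_{j-1}-\Pi_j)(1-\Pi_j)(\Pi_0-\Pi_j)\big).
\end{equation}
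The bound follows from the Cauchy--Schwarz inequality and \eqref{shift}. For the limit, let $V=\Op(n\cdot v)$ and $g=n\cdot u$.

\emph{Step 1: a commuting model.} Divide $\R$ into half-open cells $\Delta$ of length $s/r$, with $s\le1$ and some offset. Let $H'$ arise from $H$ by mapping each cell to its left endpoint, and let $\mathsf EY=\sum_\Delta1_\Delta(H)Y1_\Delta(H)$. If $\mathcal E$ denotes the joint spectral resolution of left and right multiplication by $H$, then $\mathsf E=\mathcal E(\bigcup_\Delta\Delta\times\Delta)$. In particular $\mathsf E\le\one(|r\cL|\le1)$. The average of $\|g-\mathsf Eg\|^2$ over the offset is $\langle g,\min\{1,|r\cL|/s\}g\rangle$, which tends to zero for fixed $s$ by \eqref{H}. Hence we can choose $s_i\to0$ and offsets such that $\mathsf Eg\to g$. The self-adjoint operator $G=\mathsf EV$ then commutes with $H'$, and
\[
r\|H-H'\|\to0,\qquad G=\mathsf E\,\one(|r\cL|\le1)V\rightsquigarrow g .
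\]

\emph{Step 2: comparison with the model.} Let $\Pi_j'=\one(H'+p_jG/r\le\mu)$. We apply Lemma \ref{lem:connes} to $A=rH^{p_jn/r}$ and $A'=rH'+p_jG$. Here $\mathcal D1=p_j(V-G)+o(1)$ and $\|\mathcal D-r\cL\|\le C$. By \eqref{H} there are $R_i\to\infty$ with $\|\one(|r\cL|\le R)V-G\|_\tau\to0$. Put $Y=p_j(r\cL)^{-1}\one(|r\cL|>R)V$. Then $Y\to0$ and $\mathcal D(1-Y)\to0$ in $\Lp^2$. Consequently
\[
r\int\|\Pi_j-\Pi_j'\|_\tau^2\,\dd\mu\to0 .
\]
Replace the factors in \eqref{tele} one at a time by their primed versions. Each error term contains one factor $\Pi_j-\Pi_j'$ and at least one of the two differences in \eqref{tele}. By Cauchy--Schwarz and \eqref{shift}, the total error tends to zero in $\Lp^1(\dd\mu)$. With $\varphi(t)=\max_jp_jt\ge0$, we are left with
\begin{equation}\label{model}
r\big[\tau(\Pi_0')-\tau(\Pi_0'\cdots\Pi_m')\big]=r\,\tau\big(\one(\mu-\varphi(G)/r<H'\le\mu)\big).
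\end{equation}
Since $\int g\,\dd\sigma_\mu=0$, we must show that \eqref{model} tends to $\frac1{2\pi}\int\varphi(g)\,\dd\sigma_\mu$ in $\Lp^1(\dd\mu)$.

\emph{Step 3: strong convergence.} A uniform change of $\varphi\ge0$ by $\eta$ changes both expressions by at most $\eta$ in $\Lp^1$. We may thus replace $\varphi$ by a step function, and then by $\alpha1_Q$. Here $\alpha>0$, and $Q$ is a bounded interval with $0\notin\overline Q$ whose endpoints are taken by $g$ only on a null set. Now \eqref{model} equals $\alpha\,\delta_r*\rho$, where
\[
\delta_r=(r/\alpha)1_{[0,\alpha/r)},\qquad\rho(S)=\tau\big(1_Q(G)1_S(H')\big).
\]
By Lemma \ref{lem:calc}, $\rho$ converges weakly to $\frac1{2\pi}\sigma_\mu(g\in Q)\,\dd\mu$. So it suffices to prove that $\delta_r*\rho$ is a Cauchy sequence in $\Lp^1$.

For $A\in\cM_B$ let $\nu_A=\langle A^*,\mathcal E(\cdot)V\rangle$, a complex measure on $\R^2$ of total variation at most $C\|A\|_\tau$. Let $U_A$ be the mixture, with respect to $\dd\nu_A(x,y)$, of the uniform probability measures on the segments between $x$ and $y$.

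First take $A_i=1_Q(G)G^{-1}$, so that $A_i\rightsquigarrow1_Q(g)/g$. As $\mathsf EA_i=A_i$, the measure $\nu_{A_i}$ is carried by the squares $\Delta\times\Delta$. Moreover $\nu_{A_i}(\Delta\times\Delta)=\tau(A_iG1_\Delta(H))=\rho(\Delta)$. Therefore $\|\delta_r*(\rho-U_{A_i})\|_{\Lp^1}\le Cs_i\to0$.

Next take $A=\Op(a)$ with a trigonometric polynomial $a$. The map $\partial=n\cdot\nabla$ is a derivation for $\star$, with $\tau\circ\partial=0$ and $\partial H=V$. For every polynomial $F$,
\[
\int F'(\mu)\,\tau\big((\partial A)P_\mu\big)\,\dd\mu=-\tau\big((\partial A)F(H)\big)=\tau\big(A\,\partial(F(H))\big)=\int\frac{F(x)-F(y)}{x-y}\,\dd\nu_A=\int F'\,\dd U_A .
\]
So $U_A$ has the density $\tau((\partial A)P_\mu)$. This density is bounded, is supported in a fixed interval, and converges pointwise by Lemma \ref{lem:calc}. Hence $\delta_r*U_{\Op(a)}$ converges in $\Lp^1$. Finally,
\[
\limsup_i\|\delta_r*(U_{A_i}-U_{\Op(a)})\|_{\Lp^1}\le C\|1_Q(g)/g-a\|_{\Lp^2},
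\]
and the right-hand side can be made arbitrarily small.
\end{proof}

\subsection{Summation over length scales}

Fix $m\ge2$ and write $P=P_\mu$. Let $\mathcal B$ be the set of smooth functions $a:\R^3\to[0,1]$ whose derivatives up to order four are bounded by a fixed large constant. For $r\ge1$ put
\[
\Theta_\mu[a]=r\Big[\big((P\,a(X/r))^{m-1}P\big)(0,0)-a(0)^{m-1}\tau(P)\Big].
\]

\begin{lemma}\label{lem:local}
The following hold uniformly in $B$, in $r\ge1$ and in $a,a'\in\mathcal B$. First, $\int|\Theta_\mu[a]|\,\dd\mu\le C$. Second, for every $\eta>0$ there are $R,\delta>0$ such that $\|a-a'\|_{\mathsf C^2(\{|y|\le R\})}\le\delta$ implies $\int|\Theta_\mu[a]-\Theta_\mu[a']|\,\dd\mu\le\eta$.
\end{lemma}

\begin{proof}
For $\mu$-dependent vectors let $\|\psi\|_*^2=r\int\|\psi_\mu\|^2\,\dd\mu$, and let $\delta_0\in\ell^2(\Z^3)$ be the unit vector at the origin. Let $A$ be a product of at most $m$ shifted Fermi projections $P^{\xi_l}$. Then
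\[
\sum_x|A(x,0)|^2|\ee^{\ii\xi\cdot x}-1|^2=\|A^\xi-A\|_\tau^2\le m^2\|P^\xi-P\|_\tau^2 .
\]
We average over $|\xi|\le1/(Rr)$ and use \eqref{shift}. This gives
\begin{equation}\label{tail}
\big\|\min\{1,|X|/(Rr)\}A\delta_0\big\|_*\le CR^{-1/2},\qquad R\ge1 .
\end{equation}

Put $\tilde a=a-a(0)$ and $\psi_j=(\tilde a(X/r)P)^j\delta_0$. Then
\[
\Theta_\mu[a]=\sum_{j=1}^{m-1}\binom{m-1}{j}a(0)^{m-1-j}\,r\langle\delta_0,P\psi_j\rangle .
\]
For $j=1$ the scalar product is $\sum_x|P(x,0)|^2\tilde a(x/r)$. Since $|P(-x,0)|=|P(x,0)|$, we may replace $\tilde a(y)$ by its even part, which is bounded by $C\min\{1,|y|^2\}$. The even part of $\tilde a-\tilde a'$ is bounded by $C\delta\min\{1,|y|^2\}+C\min\{1,|y|^2/R^2\}$. Both claims for this term follow from \eqref{tail}.

For $j\ge2$ the scalar product is $\langle\psi_1,P\psi_{j-1}\rangle$, and $\|\psi_j\|_*\le\|\psi_1\|_*\le C$ by \eqref{tail}. This proves the first claim. For the second, let $a_l$ be $\tilde a$ cut off smoothly at a radius $R_l$, and let
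\[
\psi_j^\circ=a_j(X/r)P\cdots a_1(X/r)P\delta_0 .
\]
By Fourier transformation, $P\psi_j^\circ$ is a superposition of vectors $A\delta_0$ as in \eqref{tail}, with total weight at most $C(R_1,\dots,R_j)$. Hence
\[
\|\psi_{j+1}-\psi_{j+1}^\circ\|_*\le\|\psi_j-\psi_j^\circ\|_*+C(R_1,\dots,R_j)R_{j+1}^{-1/2}.
\]
Choosing $R_1,R_2,\dots$ in turn makes all these norms small, uniformly on $\mathcal B$. Now let $R$ exceed all cutoff radii. Then $|a_l-a_l'|\le C\delta\min\{1,|y|\}$, so the vectors $\psi_j^\circ$ for $a$ and $a'$ differ by at most $C\delta$ in $\|\cdot\|_*$.
\end{proof}

Fix a smooth radial probability density $\phi$ on $\R^3$, supported in the unit ball. Let $\theta(t)=\int_{y_1>t}\phi(y)\,\dd y$.

\begin{cor}\label{cor:half}
There is a bounded measurable function $\mathsf c(t)$, depending only on $m$ and $\theta$, with the following property. If \eqref{H} holds, $a_i\in\mathcal B$, and $a_i(y)\to\theta(t+n\cdot y)$ in $\mathsf C^2_{\rm loc}$, then $\Theta_\mu[a_i]\to\mathsf c(t)w_u(\mu,n)$ in $\Lp^1(\dd\mu)$.
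\end{cor}

\begin{proof}
Let $\theta_R(s)=\int\hat\theta_R(p)\ee^{-\ii ps}\dd p$ be the function $\theta(t+s)$ cut off smoothly at $|s|\sim R$, and let $a^{(R)}(y)=\theta_R(n\cdot y)$. Then
\[
\Theta_\mu[a^{(R)}]=-\int_{\R^{m-1}}\mathcal C_\mu(p_1,p_1+p_2,\dots,p_1+\dots+p_{m-1})\prod_j\hat\theta_R(p_j)\,\dd p .
\]
By Proposition \ref{prop:overlap} and dominated convergence, this tends to $\mathsf c_R(t)w_u(\mu,n)$, where $\mathsf c_R(t)$ depends only on $m$ and $\theta_R$. By Lemma \ref{lem:local}, $\limsup_i\|\Theta[a_i]-\Theta[a^{(R)}]\|_{\Lp^1}\to0$ as $R\to\infty$. Applied to one example with $w_u\neq0$, these facts show that $\mathsf c_R(t)$ converges to a bounded limit $\mathsf c(t)$. The claim then follows in general.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
It suffices to take $f(t)=t^m-t$ with $m\ge2$. All traces below vanish for $\mu$ outside a fixed bounded interval. For $1\le r\le L$ put
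\[
\chi_r=1_{L\Lambda}*r^{-3}\phi(\cdot/r),\qquad\dot\chi_r=r\partial_r\chi_r,\qquad\Phi_\mu(r)=\tr(\chi_rP)^m-\tr(\chi_r^mP).
\]
The functions $a_x(y)=\chi_r(x+ry)$ belong to $\mathcal B$. Since $P$ commutes with the magnetic translations,
\begin{equation}\label{Phi}
\Phi_\mu(r)=\frac1r\sum_{x\in\Z^3}\chi_r(x)\Theta_\mu[a_x],\qquad
r\Phi_\mu'(r)=\frac mr\sum_{x\in\Z^3}\dot\chi_r(x)\Theta_\mu[a_x].
\end{equation}
The bounded function $\dot\chi_r$ is supported within distance $r$ of $L\partial\Lambda$, hence on at most $CrL^2$ sites. By Lemma \ref{lem:local}, both $\Phi_\mu(L)$ and $r\Phi_\mu'(r)$ have $\Lp^1(\dd\mu)$-norm at most $CL^2$. Moreover, $\chi_1-\one_{L\Lambda}$ has trace norm at most $CL^2$. Thus, in $\Lp^1(\dd\mu)$,
\begin{equation}\label{scales}
\tr f(P_\mu(L\Lambda))=\Phi_\mu(1)+O(L^2)=-\ln L\int_0^1r\Phi_\mu'(r)\big|_{r=L^\alpha}\,\dd\alpha+O(L^2).
\end{equation}

We claim that if \eqref{H} holds and $r/L\to0$, then
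\begin{equation}\label{onescale}
L^{-2}\,r\Phi_\mu'(r)\to-\gamma_mW_u(\mu)\ \text{ in }\Lp^1(\dd\mu),\qquad\gamma_m=m\int t\,\theta'(t)\,\mathsf c(t)\,\dd t .
\end{equation}
By Lemma \ref{lem:local}, the summand in the second sum of \eqref{Phi} changes by $o(1)$ in $\Lp^1$ if $x\in\R^3$ moves by a bounded amount. So we may replace the sum by an integral. By a partition of unity and a rotation we may work in a chart where $\Lambda$ lies below the graph of a Lipschitz function $F$. Substitute $x=L(y,F(y))+r(0,0,t')$. Only bounded $t'$ contribute. With $n$ the normal at $(y,F(y))$ and $t=t'n_3$, we have $\dd x=rL^2\,\dd\mathcal H^2\,\dd t$. If $F$ is differentiable at $y$, then $a_x\to\theta(t+n\cdot\,)$ in $\mathsf C^2_{\rm loc}$ and $\dot\chi_r(x)\to-t\theta'(t)$. Corollary \ref{cor:half} and dominated convergence give \eqref{onescale}.

The constant $\gamma_m$ does not depend on $\eps$, $B$ or $\Lambda$, so one example determines it. Take $B=0$, $\eps=\cos k_1$, $\Lambda=(0,1)^3$ and $L\in\mathbb N$. Then $W_v=4$ for $|\mu|<1$. The operator $P_\mu(L\Lambda)$ consists of $(L-1)^2$ copies of the Toeplitz matrix $T$ of size $L-1$ whose symbol is the indicator function of a proper arc. For this matrix, $\tr f(T)=4\,\mathsf I(f)\ln L+o(\ln L)$. This is the discrete version \cite{Bas} of the Landau--Widom formula \cite{LW}. Comparison with \eqref{scales} and \eqref{onescale} gives $\gamma_m=\mathsf I(f)$.

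Now consider an admissible sequence. Passing to a subsequence, we may assume that $\ln(1/b)/\ln L\to\alpha_0\in[0,\infty]$. Let $r=L^\alpha$ with $0<\alpha<1$. If $\alpha<\alpha_0$, then $br\to0$, and \eqref{H} holds with $u=v$ by Proposition \ref{prop:dyn}(i). If $\alpha>\alpha_0$, then $br\to\infty$, and \eqref{H} holds with $u=\bar v$ by Proposition \ref{prop:dyn}(ii), used with a slightly larger $\kappa$. Dominated convergence in \eqref{scales} proves \eqref{main}.
\end{proof}

\section{Entanglement entropy}\label{sec:entropy}

We can now state our main result.

\begin{thm}\label{thm:entropy}
Let $f$ be continuous on $[0,1]$ with $|f(t)|\le C(t(1-t))^\beta$ for some $\beta\in(0,1]$. Then \eqref{main} holds along every admissible sequence. In particular, for every $\gamma>0$,
\[
\mathrm S_\gamma(L\Lambda)=\frac{1+\gamma}{24\gamma}\,L^2\Big[W_v(\mu)\ln\min\{L,1/b\}+W_{\bar v}(\mu)\ln_+(bL)\Big]+o(L^2\ln L)\quad\text{in }\Lp^1(\dd\mu).
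\]
\end{thm}

\begin{proof}
We use the approximation argument of \cite{LSS1}. Let $\eta>0$. Cut $f$ off near $0$ and $1$, divide by $t(1-t)$, and apply the Weierstrass theorem. This yields a polynomial $p$ with $p(0)=p(1)=0$ and $|f-p|\le\eta\,(t(1-t))^{\beta/2}$. Then $|\mathsf I(f)-\mathsf I(p)|\le C\eta$. With $\chi=\one_{L\Lambda}$ and the Schatten--von Neumann quasi-norm $\|\cdot\|_\beta$,
\[
|\tr(f-p)(P_\mu(L\Lambda))|\le\eta\,\|(1-\chi)P_\mu\chi\|_\beta^\beta\le\eta\,\|[P_\mu,\chi]\|_\beta^\beta .
\]
By Theorem \ref{thm:schatten} below, the integral of the right-hand side over $\mu$ is at most $C\eta L^2\ln L$. Apply Theorem \ref{thm:poly} to $p$ and let $\eta\to0$.
\end{proof}

For rational fluxes, the limit $L\to\infty$ may be taken first.

\begin{cor}
Let $B_i\to0$ be non-zero fields that satisfy condition (a) and, for a fixed $\kappa\in(0,1)$, \eqref{comm}. Then
\[
\lim_{i\to\infty}\limsup_{L\to\infty}\int_\R\Big|\frac{\mathrm S_\gamma(L\Lambda)}{L^2\ln L}-\frac{1+\gamma}{24\gamma}W_{\bar v}(\mu)\Big|\,\dd\mu=0 .
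\]
\end{cor}

\begin{proof}
The upper limit is finite by Theorem \ref{thm:schatten}. Choose $L_i\ge b_i^{-i}$ at which it is attained up to $1/i$. The sequence $(B_i,L_i)$ is admissible, and $\ln(1/b_i)=o(\ln L_i)$.
\end{proof}

\section{Schatten--von Neumann quasi-norm estimates}\label{sec:schatten}

The bound needed above holds for fields of any strength and direction. We use that $\|\cdot\|_\beta^\beta$ is subadditive for $0<\beta\le1$.

\begin{thm}\label{thm:schatten}
Let $0<\beta\le1$. For all $B\in\R^3$ and $L\ge2$,
\[
\int_\R\|[P_\mu,\one_{L\Lambda}]\|_\beta^\beta\,\dd\mu\le CL^2\ln L .
\]
\end{thm}

\begin{proof}
Let $\chi=\one_{L\Lambda}$. Only $\mu$ in a fixed bounded interval contribute. Choose a smooth $g\ge0$, supported in $(-2,-\frac12)$, with $\sum_{j\in\Z}g(2^jx)=1$ for $x<0$. For a fixed $j_0$ and any $j_1\ge1$,
\[
P_\mu=\sum_{j=-j_0}^{j_1}g\big(2^j(H-\mu)\big)+Q_\mu,\qquad0\le Q_\mu\le\one(\mu-2^{-j_1}\le H\le\mu).
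\]

Let $A=2^j(H-\mu)$ and $U=(A-\ii)(A+\ii)^{-1}$. Then $g(A)=\sum_{l\in\Z}c_lU^l$, where the $c_l$ decay rapidly and depend only on $g$. Since $H$ has finite range, $\operatorname{rank}[U,\chi]=\operatorname{rank}[H,\chi]\le CL^2$. So $[U^l,\chi]$ has rank at most $C|l|L^2$ and norm at most $2$. It follows that
\[
\|[g(A),\chi]\|_\beta^\beta\le CL^2\sum_l|l|\,|c_l|^\beta\le CL^2 .
\]

The operator $Q_\mu\chi$ has rank at most $\tr\chi$, and its squared Hilbert--Schmidt norm is $\tau(Q_\mu^2)\tr\chi$. H\"older's inequality gives $\|Q_\mu\chi\|_\beta^\beta\le\tau(Q_\mu^2)^{\beta/2}\tr\chi$. As $\int\tau(Q_\mu^2)\,\dd\mu\le2^{-j_1}$, Jensen's inequality bounds the integral in the theorem by $Cj_1L^2+CL^32^{-j_1\beta/2}$. Take $j_1=\lceil(2/\beta)\log_2L\rceil$.
\end{proof}

\section{The coefficient is quantized on surfaces parallel to the field}\label{sec:top}

Let $e$ be typical. By Appendix \ref{app:geo}, for almost every $\mu$ the Fermi surface is, up to a null set, a finite union of families of closed orbits and of minimal components $M_1,\dots,M_N$. The latter carry the open orbits. The boundary of $M_j$ consists of plane loops. Filling these with plane discs gives a closed surface $\widehat M_j\subset\T^3$, oriented by $v$. Within a family of closed orbits, let $A(\zeta)$ be the area enclosed by the orbit at the height $\zeta=e\cdot k$, and put
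\[
\mathcal A=\frac1{4\pi^2}\sum_{\text{families}}\int|A'(\zeta)|\,\dd\zeta .
\]

\begin{thm}\label{thm:top}
Let $e$ be typical. For almost every $\mu$ the number $N$ is even, and the homology classes of the $\widehat M_j$ are $\pm\ell$ for one primitive vector $\ell\in\Z^3$. Moreover,
\begin{equation}\label{top}
w_{\bar v}(\mu,n)=\mathcal A\,|e\cdot n|+\sum_{j=1}^N|(\ell+\alpha_je)\cdot n| ,
\end{equation}
where $4\pi^2\alpha_j$ is a signed sum of the areas of the discs in $\widehat M_j$. In particular,
\[
w_{\bar v}(\mu,n)=N\,|\ell\cdot n|\qquad\text{for }n\perp e .
\]
\end{thm}

The assertions about $N$ and $\ell$ are due to Zorich and Dynnikov \cite{Zor1,Dyn}, see also \cite{DeL}. We include the short argument.

\begin{proof}
Closed orbits lift to closed curves, because $e\cdot z\ne0$ for $z\in\Z^3\setminus\{0\}$. So on a closed orbit the average of $\dot k$ vanishes, and $\bar v$ is parallel to $e$. By Stokes' theorem, the integral of $v\cdot e\,\dd\sigma_\mu$ over the band between the heights $\zeta_1$ and $\zeta_2$ is $\pm(A(\zeta_2)-A(\zeta_1))/4\pi^2$. The same holds for $\bar v\cdot e$, which depends only on $\zeta$. This gives the first term in \eqref{top}.

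The integral of the unit normal over $\widehat M_j$ is $4\pi^2\ell_j$, where $\ell_j\in\Z^3\cong H_2(\T^3)$ is the class of $\widehat M_j$. The discs contribute $\pm e$ times their areas. Hence $\int_{M_j}v\,\dd\sigma_\mu=\ell_j+\alpha_j'e$, where $4\pi^2\alpha'_j$ is a signed sum of these areas. By Lemma \ref{lem:tori} the flow on $M_j$ is ergodic. So $\bar v$ is constant there, and
\[
\int_{M_j}|\bar v\cdot n|\,\dd\sigma_\mu=|(\ell_j+\alpha_j'e)\cdot n| .
\]

By the same lemma, the $\widehat M_j$ are disjoint embedded tori with $\ell_j\ne0$. Such a torus does not separate $\T^3$, so some loop crosses it exactly once and $\ell_j$ is primitive. By disjointness the intersection products $\ell_i\times\ell_j$ vanish. Thus $\ell_j=\pm\ell$. Finally, $\int v\,\dd\sigma_\mu=0$ shows that $\sum_j\ell_j$ is a multiple of $e$. It is therefore zero, and $N$ is even.
\end{proof}

\begin{remarks}
(i) Thin slabs $\Lambda$ with normal $n$ isolate $w_{\bar v}(\mu,n)$. Since $\Z^3$ projects injectively onto $e^\perp$, the leading term of the EE determines $N$ and, if $N>0$, the vector $\pm\ell$. These invariants are known to be stable under small changes of $e$, and their stability zones can form fractal patterns \cite{NM,DeL}.

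(ii) If $\Sigma_\mu$ bounds a convex body, then $N=0$ and $\mathcal A=A_{\max}/(2\pi^2)$, where $A_{\max}$ is the largest cross-section. For a ball of radius $\sqrt\mu$ this expression gives $w_{\bar v}=\frac{\mu}{2\pi}|e\cdot n|$. This agrees with the weak-field limit of the coefficient in \cite{PS1}.

(iii) At the other extreme, let $\eps=\cos k_1+\lambda(\cos k_2+\cos k_3)$ and $|\mu|<\frac12$, with $\lambda$ so small that $v$ is nowhere parallel to $e$ on $\Sigma_\mu$. The two sheets of $\Sigma_\mu$ are then minimal components, and $w_{\bar v}=2|n_1|$. The direction that matters is fixed by the lattice and not by the field.
\end{remarks}

\appendix

\section{Some geometric results}\label{app:geo}

\begin{lemma}\label{lem:typical}
Almost every direction is typical.
\end{lemma}

\begin{proof}
The generic pairs form a Borel set, so by Fubini's theorem we may fix a regular value $\mu$. By Sard's theorem for the Gauss map, all stationary points are non-degenerate for $e$ in an open set of full measure. There they depend smoothly on $e$, locally. Let $p\ne p'$ be two of them in $\R^3$. Since $e\cdot\dd p=e\cdot\dd p'=0$, the spherical gradient of $e\mapsto e\cdot(p-p')$ at a zero of this function is $p-p'\ne0$. So the zeros form a null set, and there are only countably many pairs.
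\end{proof}

We use the decomposition theorem of Maier, Levitt and Zorich, see \cite{Zor2} and \cite[Section 3.5]{Ulc}. Consider an area-preserving flow with non-degenerate stationary points on a closed oriented surface. The surface is a union of finitely many closed invariant pieces with disjoint, connected interiors, whose boundaries consist of saddles and saddle connections. Each piece is of one of two types. In a \emph{periodic} piece, the interior consists of closed orbits and centres. In a \emph{minimal component}, every half-orbit in the interior that does not tend to a saddle is dense.

Let $e$ be typical and $(\mu,e)$ generic. Every saddle connection then lifts to a plane loop at a single saddle. The height $\zeta=e\cdot k$ is single-valued near such a loop, so the nearby orbits on one side of it are closed. A saddle with two loops is surrounded by closed orbits. Hence the minimal components are disjoint and are bordered by closed orbits. A saddle in a minimal component $M$ either has one loop, which is part of $\partial M$, or has none. In the second case we call it \emph{free}. Apart from saddles and loops, all orbits in $M$ lift to unbounded plane curves.

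The next lemma is a case of Dynnikov's theorem \cite{Dyn}. The proof is a version of his Euler characteristic argument.

\begin{lemma}\label{lem:tori}
Let $e$ be typical. For almost every $\mu$, the flow on each minimal component is ergodic with respect to $\sigma_\mu$, and the $\widehat M_j$ are disjoint embedded tori with non-zero homology classes.
\end{lemma}

\begin{proof}
Let $(\mu,e)$ be generic and let $M$ be a minimal component. Let $\vartheta\in\R/2\pi\Z$ be the angle of $v\times e$ in the plane $e^\perp$. The form $\dd\vartheta\wedge\dd\zeta$ on $\Sigma_\mu$ is bounded. We compute its integral over $M$ in two ways.

\emph{Step 1.} The integral over the lift of $M$ inside the ball $|k|<R$ equals $cR^3\int_M\dd\vartheta\wedge\dd\zeta+O(R^2)$. For almost every $\zeta$, the section at height $\zeta$ consists of simple arcs in a disc, with endpoints on the boundary circle. Closing such an arc along the circle and using the theorem of turning tangents, we see that $|\int\dd\vartheta|\le6\pi$ along it. The number of arcs, integrated over $\zeta$, is at most the length of the intersection of the lifted surface with the sphere $|k|=R$. By the coarea formula this length is $O(R^2)$ along a sequence $R\to\infty$. Hence $\int_M\dd\vartheta\wedge\dd\zeta=0$.

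\emph{Step 2.} For each saddle in $M$ choose a lift $p$, and let $Z_p$ be the saddle together with its loop, if there is one. Near $Z_p$ let $\zeta_p$ be the branch of $\zeta$ that equals $e\cdot p$ on $Z_p$. With cutoffs $\chi_p$ equal to $1$ near $Z_p$ and with small disjoint supports, put
\[
\beta=\dd\zeta-\sum_p\dd\big(\chi_p(\zeta_p-e\cdot p)\big).
\]
This closed form vanishes near every $Z_p$. By Stokes' theorem and Step 1, $\int_M\dd\vartheta\wedge\beta=0$.

Remove from $M$ thin neighbourhoods of the $Z_p$, bounded by curves $c_p$ on which $\beta=0$. Let $d_p$ be the winding number of $\vartheta$ along $c_p$, with the boundary orientation. For almost every $t$, the level set $\{\vartheta=t\}$ in the remaining surface is an oriented curve with $d_p$ endpoints on $c_p$, counted with signs. The integral of $\beta$ over it is congruent to $\pm\sum_pd_p\,e\cdot p$ modulo $\Gamma=2\pi\,e\cdot\Z^3$. By Stokes' theorem this integral does not depend on $t$, and its average over $t$ is zero. Thus $\sum_pd_p\,e\cdot p\in\Gamma$.

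Along a small circle around a saddle whose projection to $e^\perp$ is counterclockwise, $\vartheta$ has winding number $-1$. So $d_p=\sgn(v(p)\cdot e)$ for a free saddle, up to one common sign. Suppose that $p$ has a loop. Its other two separatrices are unbounded and hence lie outside the loop. A neighbouring closed orbit, run counterclockwise, has winding number $+1$. The curve $c_p$, run in the same sense, is homologous to this orbit plus a counterclockwise circle around $p$. Therefore $d_p=0$. We conclude that
\begin{equation}\label{balance}
\sum_{p\in M\text{ free}}\sgn(v(p)\cdot e)\;e\cdot p\in\Gamma .
\end{equation}

\emph{Step 3.} Non-degenerate saddles depend smoothly on $\mu$. From $v(p)\parallel e$ and $v(p)\cdot p'(\mu)=1$ we get $e\cdot p'(\mu)=1/(v(p)\cdot e)$. So for any non-empty set of saddles, a sum as in \eqref{balance} has the derivative $\sum_p1/|v(p)|>0$. It lies in the countable set $\Gamma$ only for countably many $\mu$. Hence for almost every $\mu$ there are no free saddles. We fix such a $\mu$.

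\emph{Step 4.} The interior of $M$ contains a non-periodic recurrent orbit and hence a closed transversal. The return map to it is defined except at finitely many points, whose orbits run into a saddle. The neighbours of such a point leave the saddle along its only outgoing separatrix that is not a loop. On one side they do so directly, and on the other after following the loop once. So the return map extends continuously to the whole transversal. As it preserves $\dd\zeta$, it is a rotation. The rotation is irrational because orbits are dense. In flow coordinates $\sigma_\mu$ is a multiple of $\dd t\,\dd\zeta$, and ergodicity follows.

The open disc bounded by a lifted loop contains no unbounded orbit, and its plane contains no other saddle. So it meets neither a lifted minimal component nor another disc. The $\widehat M_j$ are therefore embedded and disjoint. Placing one centre in each disc, the Poincar\'e--Hopf theorem shows that they are tori. Since the rotation is irrational, $\dd\zeta$ has two rationally independent periods on $\widehat M_j$. Hence a basis of $H_1(\widehat M_j)$ is mapped to two independent vectors in $\Z^3$. Their cross product is, up to sign, the class of $\widehat M_j$, which is thus non-zero.
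\end{proof}

\begin{lemma}\label{lem:dense}
Under condition (a), the elementary functions span a dense subspace of the space of functions in $\Lp^2(\T^3)$ that are invariant under \eqref{flow}.
\end{lemma}

\begin{proof}
We first assume that $v\times e\not\equiv0$; the degenerate case is discussed at the end. Let $g$ be invariant and orthogonal to all elementary functions. Near a regular value $\mu$, the gradient lines of $\eps$ define a projection $\pi:\eps^{-1}(J)\to\Sigma_\mu$. They turn $g$ into an integrable function of the energy with values in $\Lp^1(\Sigma_\mu)$. Almost every $\mu$ is a Lebesgue point of this function and is such that $g|_{\Sigma_\mu}$ is invariant. Fix such a $\mu$.

Let $D_0\subset\Sigma_\mu$ be a compact subsurface whose boundary consists of finitely many closed orbits, possibly none. We claim that
\begin{equation}\label{zero}
\int_{D_0}g\,\dd\sigma_\mu=0 .
\end{equation}
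For small $\eta$, each boundary orbit has an annular neighbourhood $U=\{|F|<2\eta\}$ in $\Sigma_\mu$ with $D_0\cap U=\{F\ge0\}$, where $F$ is a branch of $\pm e\cdot k+\mathrm{const}$. Extend $F$ to $\pi^{-1}(U)$ by the same formula, and define $F_i$ by replacing $e$ with $e_i$. This function is single-valued, because either the orbit is closed in $\R^3$ or $e_i=e$. If $J$ is short and $i$ is large, then $|F_i-F\circ\pi|<\eta$. Let $D_i$ be $\{F_i\ge0\}$ over each annulus and $\pi^{-1}(D_0)$ elsewhere. The two prescriptions agree where $|F\circ\pi|\ge\eta$, so $D_i$ is $e_i$-flat over $J$. The sets $D_i$ converge in measure to the set $D$ defined in the same way with $F$. Hence $g\perp1_D1_I(\eps)$. Dividing by $|I|$ and shrinking $I$ to $\mu$ gives \eqref{zero}.

On a family of closed orbits $g$ depends only on $\zeta$, so it vanishes there by \eqref{zero}. If $e$ is typical, apply \eqref{zero} to a minimal component enlarged by thin collars of closed orbits. By Lemma \ref{lem:tori}, $g$ is constant on the component, and so it vanishes there too. If $e$ is rational, then $\zeta$ is a circle-valued function on $\Sigma_\mu$. By Sard's theorem almost every non-stationary point lies on a closed orbit, and the stationary points form a null set in $\T^3$. In both cases $g=0$.

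If $v\times e\equiv0$, then $\eps$ depends only on $e\cdot k$, the direction $e$ is rational, and the flow is trivial. In this case we read the lemma as a statement about functions of $e\cdot k$. These are spanned by elementary functions, since every set defined by a condition on $e\cdot k$ is $e$-flat. They include the components of $\bar v=v$, which is all that Proposition \ref{prop:dyn} uses.
\end{proof}

\section{A technical lemma on rational fluxes}\label{app:rat}

\begin{lemma}\label{lem:rat}
If $B\in\frac{2\pi}q\Z^3$ and $\delta>0$, then $\|\one(0<|\cL|<\delta)v\|_{\Lp^2}^2\le Cq^9\delta$, where $C$ depends only on $\eps$.
\end{lemma}

\begin{proof}
The operator $H$ commutes with translations by $2q\Z^3$. Let $H(k)$ be the matrix of $H^k$ on $2q\Z^3$-periodic functions. It has size $d=8q^3$ and is a trigonometric polynomial of fixed degree in $k$. In this representation $\tau$ is the $k$-average of $d^{-1}\tr$, and $\Op(v_1)$ becomes $\partial_1H(k)$. We treat the component $v_1$; the others are analogous. Fix $k_2,k_3$ and write $s=k_1$ and $V=\partial_sH(s)$. With the eigenvalues $E_a(s)$ and eigenprojections $\Pi_a(s)$ of $H(s)$, it suffices to show that
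\begin{equation}\label{fibre}
\frac1d\int_{-\pi}^{\pi}\sum_{a,a':\ 0<|E_a-E_{a'}|<\delta}\|\Pi_{a'}V\Pi_a\|_{\rm HS}^2\,\dd s\le Cd^3\delta .
\end{equation}

The left-hand side is lower semicontinuous under the addition of a constant Hermitian matrix to $H(s)$. This follows from Fatou's lemma, because $\{0<|\omega|<\delta\}$ is open. We may thus assume that the spectrum is simple for one $s$, and hence for all but finitely many. Differentiating $H\Pi_a=E_a\Pi_a$ gives $\Pi_{a'}V\Pi_a=(E_a-E_{a'})\Pi_{a'}\partial_s\Pi_a$ for $a'\neq a$. For fixed $a$, the sum over $a'$ in \eqref{fibre} is therefore at most
\[
\min\{\|V\|^2,\delta^2\|\partial_s\Pi_a\|_{\rm HS}^2\}\le C\delta\|\partial_s\Pi_a\|_{\rm HS}.
\]

Let $p(s,E)=\det(E-H(s))$. Then $\Pi_a=\operatorname{adj}(E-H(s))/\partial_Ep$ at $E=E_a(s)$. Let $F_a(s)$ be the real or imaginary part of a fixed entry of $\Pi_a(s)$, and let $t\in[-1,1]$. The pairs $(a,s)$ with $F_a(s)=t$ and $F_a'(s)\ne0$ give distinct non-degenerate solutions of two polynomial equations of degree $O(d)$ in the variables $\tan(s/2)$ and $E$. By B\'ezout's theorem there are at most $Cd^2$ of them. Integration over $t$ yields $\sum_a\int|F_a'|\,\dd s\le Cd^2$. Summing over the $d^2$ entries gives $\sum_a\int\|\partial_s\Pi_a\|_{\rm HS}\,\dd s\le Cd^4$, which proves \eqref{fibre}.
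\end{proof}

\end{document}
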